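\documentclass[11pt, a4paper]{article}

\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks, urlcolor=blue, citecolor=blue, linkcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\calG{\mathcal{G}}
\def\calE{\mathcal{E}}
\def\epsilon{\varepsilon}
\def\emm{\mathrm{e}}

\title{Potts sampling up to the critical temperature\\ for random graphs with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study approximate counting and sampling for the ferromagnetic $q$-state Potts model on a uniformly random simple graph with a prescribed degree sequence. Galanis, Goldberg and Stewart gave algorithms for inverse temperatures $\beta\geq Cd\log d\log q$, assuming that the degrees lie between $3$ and $n^{1/50}$ and have second moment at most~$d$.

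We remove both upper bounds on the degrees, and we lower the threshold to
$\beta\geq\log\big(1+(q-1)^{1/3}+(q-1)^{2/3}\big)$, which is exactly the ordering transition of the random cubic graph. More generally, for every degree sequence with minimum degree at least $D\geq 3$ we obtain an FPRAS and a polynomial-time sampler for all $\beta$ at or above the transition of the random $D$-regular graph. Strictly above it, the sampler runs in near-linear time when the maximum degree is at most $\sqrt m/2$, where $m$ is the number of edges. We also cover all temperatures for a class of irregular sequences. The results hold for the random-cluster model with any real $q>2$.

The main step is a switching argument that applies at every temperature and to every degree sequence. It shows that only $O(\log n)$ components of a random-cluster configuration contain a cycle, with an exponential tail. This turns a known Ising approximation of the free energy into an importance-sampling algorithm.
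\end{abstract}

\section{Introduction}

Algorithms for spin systems at low temperature usually start from a ground state and show that deviations from it are rare. The polymer method \cite{HPR,JKP} does this on graphs with good expansion. It needs the energy cost of a deviation to beat a crude count of the possible deviations, so the resulting temperature range depends on expansion constants and generally stops short of the phase transition. In this paper we take a different route for random graphs with a given degree sequence. It reaches the transition exactly and uses no expansion estimates.

Our main example is the ferromagnetic Potts model with $q\geq 3$ colours and inverse temperature $\beta>0$. On a graph $G=(V_G,E_G)$, a colouring $\sigma\colon V_G\to[q]$ with $m_G(\sigma)$ monochromatic edges has weight $\emm^{\beta m_G(\sigma)}$. We write $Z_G=Z_{G,q,\beta}$ for the sum of the weights and $\mu_{G,q,\beta}$ for the resulting Gibbs distribution. If $\kappa(F)$ denotes the number of components of $(V_G,F)$, then
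\begin{equation}\label{eq:RC}
Z_{G,q,\beta}=\sum_{F\subseteq E_G}(\emm^\beta-1)^{|F|}q^{\kappa(F)}.
\end{equation}
The right-hand side makes sense for real $q$, and its normalised terms define the \emph{random-cluster distribution} $\pi_G=\pi_{G,q,\beta}$. For integer $q$, giving the components of $F\sim\pi_G$ independent uniform colours produces a sample from $\mu_{G,q,\beta}$ \cite{ES}. On general graphs, approximating $Z_{G,q,\beta}$ is \#BIS-hard \cite{GJ12}. For an integer $D\geq 3$, let
\begin{equation}\label{eq:betac}
\beta_c(q,D)=\log\frac{q-2}{(q-1)^{1-2/D}-1}.
\end{equation}
This is the point at which the model on the random $D$-regular graph passes from the disordered to the ordered phase \cite{GSVY,BBC}. For $\beta>\beta_c(q,D)$, the Potts model is \#BIS-hard even on graphs of maximum degree $D$ \cite{GSVY}.

Galanis, Goldberg and Stewart \cite{GGS} extended the polymer method to random graphs of unbounded degree. For degree sequences with $3\leq x_i\leq n^{1/50}$ and $\sum_i x_i^2\leq dn$, they obtained counting and sampling algorithms when $\beta\geq Cd\log d\log q$.

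Since then, most progress has been on regular graphs; see for example \cite{HJP,CDFKPY,BGPZ,Li}. Galanis and \v{S}tefankovi\v{c} \cite{GS} recently gave a sampler for random $D$-regular graphs at all temperatures, for every fixed $D\geq3$ and $q>2$. Less is known for irregular graphs. Blanca and Gheissari \cite{BG} treat prescribed degree sequences in the high-temperature uniqueness regime. Galanis, Goldberg and Smolarova \cite{GGSm} treat $G(n,d/n)$ at all temperatures when $d$ is large and $q$ is large in terms of $d$; see also \cite{CGGMSZ}. Narang \cite{Narang} treats graphs of arbitrary degrees with few normalised-Laplacian eigenvalues below $\eta$, when $\beta$ is large in terms of $q$ and $\eta$. For general graphs there is a subexponential-time algorithm of Liu and Yin \cite{LY}. To our knowledge, no polynomial-time algorithm for general degree sequences was known down to a critical value of $\beta$, even when the degrees are bounded.

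\subsection{Main Results}

We work with the following random graph model.

\begin{definition}\label{def:degseq}
A vector $\vec x=(x_1,\hdots,x_n)$ is a \emph{degree sequence} if some simple graph on $[n]$ has these degrees. Its smallest and largest entries are $\delta(\vec x)$ and $\Delta(\vec x)$, and $m=\tfrac12\sum_i x_i$. The uniform distribution on such graphs is denoted by $\calG(n,\vec x)$. An event holds \emph{with high probability} (whp) for a class of degree sequences if its probability tends to $1$ as $n\to\infty$, uniformly over the class.
\end{definition}

Our main theorem gives an FPRAS and a polynomial-time sampler.\footnote{An \emph{$\epsilon$-sample} from a distribution is a random variable whose law is within total variation distance $\epsilon$ of it. An \emph{$\epsilon$-approximation} to $Z$ is a number in $[\emm^{-\epsilon}Z,\emm^{\epsilon}Z]$. Given $G$ and $\epsilon\in(0,1)$, a polynomial-time sampler returns an $\epsilon$-sample and an FPRAS returns an $\epsilon$-approximation with probability at least $3/4$, both in time $\mathrm{poly}(n,1/\epsilon)$. They \emph{work whp} if, whp over $G$, these guarantees hold for every $\epsilon$. The parameters $q$, $\beta$ and $D$ are constants, real arithmetic has unit cost, and $\log$ is the natural logarithm.} We state our results for $\pi_{G,q,\beta}$; for integer $q$ they then hold for $\mu_{G,q,\beta}$ too.

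\begin{theorem}\label{thm:main}
Let $q>2$ and $\beta>0$ be real numbers and let $D\geq3$ be an integer. There are a polynomial-time sampler for $\pi_{G,q,\beta}$ and an FPRAS for $Z_{G,q,\beta}$ that work whp on $G\sim\calG(n,\vec x)$
\begin{enumerate}
\item\label{it:low} for all degree sequences with $\delta(\vec x)\geq D$, if $\beta\geq\beta_c(q,D)$;
\item\label{it:high} for all degree sequences with $\Delta(\vec x)\leq D$, if $\beta\leq\beta_c(q,D)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Item~\ref{it:low} assumes nothing about the maximum degree, the moments of the degrees or the number of edges. With $D=3$ it replaces the threshold $Cd\log d\log q$ of \cite{GGS} by
\[
\beta_c(q,3)=\log\big(1+(q-1)^{1/3}+(q-1)^{2/3}\big),
\]
which is about $1.35$ for $q=3$. As a low-temperature threshold for the whole class this is best possible, since for any smaller $\beta$ the random cubic graph is disordered.
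\end{remark}

The exponent of the running time in Theorem~\ref{thm:main} is large (see Remark~\ref{rem:exponent}). Away from the critical point, we can sample in near-linear time under a degree condition much weaker than that of \cite{GGS}.

\begin{theorem}\label{thm:fast}
Let $q>2$, $D\geq3$ and $\beta>\beta_c(q,D)$. For degree sequences with $\delta(\vec x)\geq D$ and $\Delta(\vec x)\leq\sqrt m/2$, whp over $G\sim\calG(n,\vec x)$, an $\epsilon$-sample from $\pi_{G,q,\beta}$ can be produced in time $m\,(\epsilon^{-1}\log n)^{O(1)}$.
\end{theorem}

For comparison, the ordered-phase dynamics of \cite{GS} takes $n^{3/2+o(1)}$ steps on regular graphs, and the $n^{1+o(1)}$ bounds of \cite{BGPZ,Li} need $\beta$ to exceed a threshold strictly larger than $\beta_c(q,D)$. Those algorithms, and that of \cite{GGS}, have a better dependence on $\epsilon$ than ours.

For regular graphs, the two items of Theorem~\ref{thm:main} together cover every temperature, which gives another proof of the polynomial-time sampling result in \cite{GS}. For irregular graphs there is a window between them. Our last theorem closes it when the degrees are not too widely spread.

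\begin{theorem}\label{thm:alltemp}
There is an absolute constant $c>0$ such that the following holds for all $q>2$ and all $\beta>0$. There are a polynomial-time sampler for $\pi_{G,q,\beta}$ and an FPRAS for $Z_{G,q,\beta}$ that work whp on $G\sim\calG(n,\vec x)$, for all degree sequences with $\delta(\vec x)\geq3$ and $\Delta(\vec x)\leq c\,\delta(\vec x)^{3/2}/\log q$.
\end{theorem}

The statement one would most like is an algorithm for every degree sequence at every temperature, and we do not prove it. Our theorems leave open the window $\beta_c(q,\Delta(\vec x))<\beta<\beta_c(q,\delta(\vec x))$ for general sequences. They also leave open low temperatures when there are vertices of degree less than~$3$, as in $G(n,d/n)$. Our reduction to the Ising model (Lemma~\ref{lem:reweight} and Corollary~\ref{cor:moment}) does hold in all these cases. What is missing is an algorithm for the resulting Ising model, whose external fields then have both signs.

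\section{An Ising proposal for the random-cluster model}
\label{sec:proposal}

Our algorithms draw edge sets from a distribution that is easier to handle than $\pi_G$, and then reweight them. In this section we define that distribution and the quantity that controls the cost of reweighting. Proofs are given in Sections~\ref{sec:algdetails} and~\ref{sec:isingdetails}.

Fix $q>2$ and $\beta>0$. Throughout the paper,
\[
w=\emm^\beta-1,\qquad r=q-1,\qquad a=1+w,\qquad b=1+w/r,\qquad \gamma=\sqrt{ab},
\]
so that $1<b<\gamma<a$. Let $G$ be a graph with $n$ vertices and $m$ edges. For $S\subseteq V_G$, let $\deg_G(S)$ be the sum of the degrees in $S$, let $e_G(S)$ be the number of edges inside $S$, and let $e_G(S,S^c)$ be the number of edges leaving $S$.

The \emph{components} of $F\subseteq E_G$ are those of the graph $(V_G,F)$. The tree-excess of a component $C=(V_C,E_C)$ is $t(C)=|E_C|-|V_C|+1$, and we abbreviate $\deg_G(V_C)$ to $\deg_G(C)$. We call $C$ \emph{cyclic} if $t(C)\geq1$, and we write $N(F)$ for the number of cyclic components of $F$.

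\begin{definition}\label{def:ising}
For $v\in V_G$, let $\lambda_v=r\,(b/a)^{\deg_G(v)/2}$. The \emph{Ising model of $G$} gives each $S\subseteq V_G$ the weight $\gamma^{-e_G(S,S^c)}\prod_{v\in S}\lambda_v$. We denote its partition function by $I_G$ and its Gibbs distribution by $\iota_G$.

Draw $S\sim\iota_G$. Then form $F$ by keeping, independently, each edge inside $S$ with probability $1-1/b$ and each edge inside $S^c$ with probability $1-1/a$. The law of $F$ is the \emph{proposal distribution} $\nu_G$.
\end{definition}

This Ising model is the rank-2 approximation of Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}, who showed that it gives $Z_G$ up to a factor $\emm^{o(n)}$ on graphs with few short cycles. Can and van der Hofstad \cite{CH} used it for general degree distributions. They observed that the fields depend on the degrees, and they studied the limiting free energy in low-temperature regimes where all the fields have the same sign. The next lemma is essentially contained in these two papers.

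\begin{lemma}\label{lem:rep}
Let $(S,F)$ be as in Definition~\ref{def:ising}.
\begin{enumerate}
\item\label{it:law} We have
\[
\nu_G(F)=\frac{w^{|F|}}{a^mI_G}\prod_{C}\big(1+r^{1-t(C)}\big),
\]
where the product is over the components of $F$. Given $F$, the set $S$ is a union of components, and it contains $C$ with probability $1/(1+r^{t(C)-1})$.
\item\label{it:sign} Let $D\geq3$ and $\theta=\tfrac12\log(a/b)-\tfrac1D\log r$. Then $\theta$ has the same sign as $\beta-\beta_c(q,D)$. Moreover, $\lambda_v\leq\emm^{-\theta\deg_G(v)}$ if $\deg_G(v)\geq D$, and $\lambda_v\geq\emm^{-\theta\deg_G(v)}$ if $\deg_G(v)\leq D$.
\end{enumerate}
\end{lemma}

Thus $\nu_G$ gives a tree component the factor $1+r=q$, exactly as $\pi_G$ does. It gives a cyclic component a factor in $(1,2]$ instead of $q$. This motivates the following definition.

\begin{definition}
The \emph{cycle moment} of $G$ is $R_G=\E_{F\sim\pi_G}\big[q^{N(F)}\big]$.
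\end{definition}

When the cycle moment is small, algorithms for the Ising model transfer to the random-cluster model by standard importance and rejection sampling.

\begin{lemma}\label{lem:reweight}
Suppose that we are given a graph $G$, a number $R\geq R_G$ and $\epsilon\in(0,1)$.
\begin{enumerate}
\item\label{it:sample} Let $k=\lceil\tfrac{3R}{\epsilon}\log\tfrac3\epsilon\rceil$. From $k$ independent $\tfrac{\epsilon}{3k}$-samples from $\iota_G$, we can produce an $\epsilon$-sample from $\pi_G$ in time $O(k(n+m))$.
\item\label{it:count} Let $k=\lceil192R/\epsilon^2\rceil$. Suppose that we have $k$ independent $\tfrac1{12k}$-samples from $\iota_G$, and a number that is an $\tfrac\epsilon2$-approximation to $I_G$ with probability at least $11/12$. Then in time $O(k(n+m))$ we can produce a number that is an $\epsilon$-approximation to $Z_G$ with probability at least $3/4$.
\item\label{it:transfer} Every set $\calE$ of edge sets satisfies $\pi_G(\calE)\leq\sqrt{R_G\,\nu_G(\calE)}$.
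\end{enumerate}
\end{lemma}

A worst-case bound on $N(F)$ is useless here, because even a random cubic graph has $\Omega(n/\log n)$ vertex-disjoint cycles. Our main contribution is to show that $R_G$ is nevertheless polynomial on every $\calG(n,\vec x)$. The idea is that two cyclic components can be merged by switching one edge from a cycle of each. This preserves the degrees and changes the joint probability of $(G,F)$ by a bounded factor. Switchings are a classical tool for random graphs \cite{Wormald}, and the count below resembles the one for merging the cycles of a random permutation by transpositions. Here the switching acts on the graph and the configuration together.

\section{Application to graphs with arbitrary degrees}

We use the following known algorithms for the Ising model.

\begin{lemma}\label{lem:known}
Fix $\gamma>1$, and consider the weights $\gamma^{-e_G(S,S^c)}\prod_{v\in S}\lambda_v$ on an arbitrary graph $G$.
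\begin{enumerate}
\item\label{it:JS} (Jerrum and Sinclair \cite{JS}, Randall and Wilson \cite{RW}; see \cite{GJ07} for vertex-dependent fields.) If all $\lambda_v\leq1$, or all $\lambda_v\geq1$, there are an FPRAS and a polynomial-time sampler.
\item\label{it:CZ} (Chen and Zhang \cite{CZ}.) If all $\lambda_v\leq\lambda$ for a constant $\lambda<1$, an $\epsilon$-sample can be produced in time $(n+m)(\epsilon^{-1}\log n)^{O(1)}$.
\end{enumerate}
\end{lemma}

These give algorithms under a deterministic condition on the graph.

\begin{theorem}\label{thm:det}
Let $q>2$, $\beta>0$, $D\geq3$ and $L>0$. There are a polynomial-time sampler for $\pi_{G,q,\beta}$ and an FPRAS for $Z_{G,q,\beta}$ on the graphs $G$ with $R_G\leq n^L$ that have minimum degree at least $D$, if $\beta\geq\beta_c(q,D)$, or maximum degree at most $D$, if $\beta\leq\beta_c(q,D)$.
\end{theorem}
\begin{proof}
By Item~\ref{it:sign} of Lemma~\ref{lem:rep}, all $\lambda_v\leq1$ in the first case and all $\lambda_v\geq1$ in the second. So Item~\ref{it:JS} of Lemma~\ref{lem:known} supplies the inputs that Lemma~\ref{lem:reweight} needs with $R=n^L$. The success probability of the estimate of $I_G$ is raised to $11/12$ by taking a median.
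\end{proof}

\subsection{Cyclic components in random graphs with specified degree sequences}
\label{sec:cyclic}

In this section $\vec x$ is any degree sequence of length $n\geq2$ and $\beta>0$ is arbitrary. Let $\PP$ be the joint law of $G\sim\calG(n,\vec x)$ and $F\sim\pi_G$. Thus
\begin{equation}\label{eq:joint}
\PP(G,F)\ \propto\ \frac{w^{|F|}q^{\kappa(F)}}{Z_G}.
\end{equation}
The only thing we need to know about the denominator is that a switching changes it by a bounded factor.

\begin{lemma}\label{lem:lipschitz}
If $G'$ is obtained from $G$ by deleting two edges and adding two edges, then $Z_{G'}\leq q^2Z_G$.
\end{lemma}
\begin{proof}
Adding an edge to a configuration multiplies its weight in \eqref{eq:RC} by $w$ or by $w/q$. Hence $1+w/q\leq Z_{H+e}/Z_H\leq1+w$ for every graph $H$ and every new edge $e$. Applying this to the graph with both edges deleted gives $Z_{G'}/Z_G\leq(1+w)^2/(1+w/q)^2\leq q^2$.
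\end{proof}

For a component $C$ of $F$, let $\ell(C)$ be the number of edges of $C$ that lie on a cycle of $C$. An \emph{arc} of $C$ is such an edge together with an orientation. So $C$ has $2\ell(C)$ arcs, and $\ell(C)>0$ exactly when $C$ is cyclic. Define
\[
Q(F)=\sum_{(C,C')}\frac{\ell(C)\,\ell(C')}{(\ell(C)+\ell(C'))^2},
\]
where the sum is over ordered pairs of distinct cyclic components. Let $p_k=\PP(N(F)=k)$ and $K=q^3+2q/w$.

\begin{lemma}\label{lem:switch}
For every $k\geq2$, we have $\E\big[Q(F)\,\mathbf 1\{N(F)=k\}\big]\leq K(k-1)\,p_{k-1}$.
\end{lemma}
\begin{proof}
Suppose that $N(F)=k$. A \emph{move} from $(G,F)$ is an ordered pair of arcs $(u,v)$ and $(u',v')$ that belong to distinct components $C$ and $C'$. The four vertices are distinct, and neither $uu'$ nor $vv'$ is in $F$. The \emph{result} $(G',F')$ of the move is defined as follows.
\begin{description}
\item[Type 1.] If $uu'\in E_G$, then $G'=G$ and $F'=F\cup\{uu'\}$.
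\item[Type 2.] If $uu'\notin E_G$ and $vv'\in E_G$, then $G'=G$ and $F'=F\cup\{vv'\}$.
\item[Type 3.] Otherwise, replace the edges $uv$ and $u'v'$ by $uu'$ and $vv'$, both in $G$ and in $F$.
\end{description}
In every case $G'$ is a simple graph with degree sequence $\vec x$, and $F'\subseteq E_{G'}$.

We claim that the move merges $C$ and $C'$ into a single component $C^*$ with
\begin{equation}\label{eq:additive}
\ell(C^*)=\ell(C)+\ell(C').
\end{equation}
For Types 1 and 2 this is clear, since the new edge is a bridge. For Type 3, the graphs $C-uv$ and $C'-u'v'$ are connected because the deleted edges lie on cycles. So $C^*$ is connected, and the two new edges lie on a common cycle. A cycle of $C$ through $uv$ becomes a cycle of $C^*$ when $uv$ is replaced by a path from $u$ to $v$ through $C'-u'v'$. Conversely, a cycle of $C^*$ that meets both $V_C$ and $V_{C'}$ uses both new edges, and its part inside $C$ forms a cycle with $uv$. Hence an edge of $C-uv$ lies on a cycle of $C^*$ if and only if it lies on a cycle of $C$. The same holds for $C'$, and \eqref{eq:additive} follows. The other components do not change, so $N(F')=k-1$.

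Give the move the \emph{mass} $(2\ell(C^*))^{-2}$. There are $4\ell(C)\ell(C')$ moves for each ordered pair $(C,C')$. So by \eqref{eq:additive}, the moves from $(G,F)$ have total mass $Q(F)$.

Now fix a result $(G',F')$, one of its $k-1$ cyclic components $C^*$, and a type. The starting pair $(G,F)$ and the move can be recovered from $(u,v,u',v')$. This quadruple is determined by an ordered pair of arcs of $C^*$: by $(u,v),(u',v')$ for Types 1 and 2, and by $(u,u'),(v,v')$ for Type~3. There are $(2\ell(C^*))^2$ such pairs. So the moves of the given type that produce $(G',F')$ and $C^*$ have total mass at most $1$.

Finally, we compare probabilities using \eqref{eq:joint}. Every move reduces $\kappa$ by one. Types 1 and 2 add one edge to $F$ and keep $G$, so $\PP(G,F)=(q/w)\,\PP(G',F')$. Type 3 preserves $|F|$, so Lemma~\ref{lem:lipschitz} gives $\PP(G,F)\leq q^3\,\PP(G',F')$. Summing $\PP(G,F)$ times the mass over all moves, and grouping the moves by their results, we obtain
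\[
\sum_{(G,F):\,N(F)=k}\PP(G,F)\,Q(F)\leq\sum_{(G',F'):\,N(F')=k-1}\PP(G',F')\,(k-1)\Big(\frac{2q}{w}+q^3\Big).\qedhere
\]
\end{proof}

Types 1 and 2 are the reason that no assumption on the degrees is needed. Whenever an existing edge blocks the switching, that edge can itself be used to merge the two components.

The \emph{scale} of a cyclic component $C$ is $\lfloor\log_2\ell(C)\rfloor$. If there are many more cyclic components than scales then $Q(F)$ is large, and Lemma~\ref{lem:switch} gives a tail bound. Let $A=1+9qK$.

\begin{lemma}\label{lem:tail}
Let $J\geq1$ and $\zeta\geq0$. Suppose that, with $\PP$-probability at least $1-\zeta$, the cyclic components of $F$ have at most $J$ distinct scales. Then $p_k\leq(2q)^{AJ-k}+2\zeta$ for all $k\geq0$.
\end{lemma}
\begin{proof}
The bound is trivial for $k\leq AJ$. Let $k>AJ$, and suppose that $F$ has $k$ cyclic components with at most $J$ distinct scales. By the Cauchy--Schwarz inequality, at least $k^2/J-k$ ordered pairs of distinct cyclic components share a scale. The values of $\ell$ in such a pair are within a factor $2$ of each other, so the pair contributes at least $2/9$ to $Q(F)$. Therefore
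\[
Q(F)\geq\tfrac29\,k\,(k/J-1)\geq2qKk.
\]
Lemma~\ref{lem:switch} now gives $2qKk\,(p_k-\zeta)\leq K(k-1)p_{k-1}$, and so $p_k\leq p_{k-1}/(2q)+\zeta$. The result follows by induction on $k$.
\end{proof}

\begin{corollary}\label{cor:moment}
Let $L_0=2A\log_2(2q)$. For every degree sequence $\vec x$, we have $p_k\leq n^{L_0}(2q)^{-k}$ for all $k\geq 0$, and $\E_{G\sim\calG(n,\vec x)}[R_G]\leq2n^{L_0}$.
\end{corollary}
\begin{proof}
Every cyclic component has $1\leq\ell(C)\leq n^2/2$, so there are at most $2\log_2n$ scales. Apply Lemma~\ref{lem:tail} with $J=2\log_2n$ and $\zeta=0$, and use $\E[R_G]=\sum_kq^kp_k$.
\end{proof}

Our main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:moment} and Markov's inequality, $R_G\leq n^{L_0+1}$ with probability at least $1-2/n$, whatever the degree sequence. Apply Theorem~\ref{thm:det} with $L=L_0+1$.
\end{proof}

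\begin{remark}\label{rem:exponent}
The algorithms use $\mathrm{poly}(1/\epsilon)\,n^{L_0+1}$ Ising samples, where $L_0=O((q^4+q^2/w)\log q)$. If $\beta\geq\beta_c(q,3)$ then $w\geq2$, so the exponent is bounded in terms of $q$ alone.
\end{remark}

\subsection{Near-linear time away from the critical point}

When $\beta>\beta_c(q,D)$, we can reduce the number of scales to $O(\log\log n)$ by ruling out components of intermediate size. The external field excludes those with small tree-excess, and a second switching excludes those with large tree-excess.

\begin{lemma}\label{lem:gap}
Under the hypotheses of Theorem~\ref{thm:fast}, there is a constant $\eta>0$ such that, with $\PP$-probability $1-\emm^{-\Omega((\log n)^2)}$, no component $C$ of $F$ satisfies $(\log n)^2\leq\deg_G(C)\leq\eta m$.
\end{lemma}
\begin{proof}
Let $\theta>0$ be as in Lemma~\ref{lem:rep}, so that $\lambda_v\leq\emm^{-\theta\deg_G(v)}$ for every vertex $v$. Set
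\[
\xi=\frac{\theta}{2\log r},\qquad B=\frac{q^2(w+w^2)}{2},\qquad \eta=\min\Big\{\frac14,\ \frac{\xi}{\emm^2B}\Big\}.
\]
Fix a vertex $z$ and an integer $s$ with $(\log n)^2\leq s\leq\eta m$. Let $C_z$ be the component of $F$ that contains $z$. We bound the probability that $\deg_G(C_z)=s$ in two cases.

\medskip
\noindent\textbf{Case 1: $t(C_z)\leq\xi s$.} Fix $G$, and first let $(S,F)$ be as in Definition~\ref{def:ising}. Given $S$, let $F^*$ contain each edge inside $S$ or inside $S^c$ independently with probability $1-1/\gamma$. Since $b<\gamma$, we can couple $F$ and $F^*$ so that every edge of $F$ inside $S$ belongs to $F^*$.

The pair $(S,F^*)$ is the Edwards--Sokal coupling for the Ising model. Its probability is proportional to $(\gamma-1)^{|F^*|}\prod_{v\in S}\lambda_v$ when $S$ is a union of components of $F^*$, and is zero otherwise. So, given $F^*$, the component $C_z^*$ of $z$ in $F^*$ lies in $S$ with probability at most $\prod_{v\in C_z^*}\lambda_v\leq\emm^{-\theta\deg_G(C_z^*)}$. If $z\in S$ then $C_z\subseteq C_z^*$. Hence
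\[
\Pr\big(z\in S,\ \deg_G(C_z)\geq s\big)\leq\emm^{-\theta s}.
\]
Let $\calE$ be the event that $\deg_G(C_z)=s$ and $t(C_z)\leq\xi s$. By Item~\ref{it:law} of Lemma~\ref{lem:rep}, given any $F\in\calE$, the probability that $z\in S$ is at least $1/(2r^{\xi s})$. Therefore $\nu_G(\calE)\leq2r^{\xi s}\emm^{-\theta s}=2\emm^{-\theta s/2}$ for every $G$. Item~\ref{it:transfer} of Lemma~\ref{lem:reweight}, Jensen's inequality and Corollary~\ref{cor:moment} now give
\begin{equation}\label{eq:light}
\PP(\calE)\leq\big(2\emm^{-\theta s/2}\,\E[R_G]\big)^{1/2}\leq2n^{L_0/2}\emm^{-\theta s/4}.
\end{equation}

\medskip
\noindent\textbf{Case 2: $t(C_z)>\xi s$.} For $t\geq0$, let $P_t$ be the $\PP$-probability that $\deg_G(C_z)=s$ and $t(C_z)=t$. Consider a pair $(G,F)$ counted by $P_t$, where $t\geq1$. Choose an arc $(u,v)$ of $C_z$. There are at least $2t$ choices, since every edge of $C_z$ outside a spanning tree lies on a cycle. Then choose an oriented edge $(u',v')$ of $G$ with $u',v'\notin C_z$ and $uu',vv'\notin E_G$. The number of choices is at least $2m-2s-2\Delta(\vec x)^2\geq m$.

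Let $G'$ be obtained from $G$ by replacing $uv$ and $u'v'$ by $uu'$ and $vv'$, and let $F'=F\setminus\{uv,u'v'\}$. Then $G'$ is simple and has degree sequence $\vec x$. The component of $z$ keeps its vertex set and loses one edge, so $(G',F')$ is counted by $P_{t-1}$. Since $\kappa(F')\geq\kappa(F)$, Lemma~\ref{lem:lipschitz} gives
\[
\PP(G,F)\leq q^2w^{|F|-|F'|}\,\PP(G',F'),
\]
where $|F|-|F'|$ is $2$ if $u'v'\in F$ and is $1$ otherwise.

To reverse the operation, we need to know which of these two cases occurred, and we need the oriented edges $(u,u')$ and $(v,v')$ of $G'$. Each of these starts in $C_z$, so there are at most $s^2$ possibilities for the two edges. Therefore $2tm\,P_t\leq q^2(w+w^2)s^2P_{t-1}$. Iterating, we find for $t>\xi s$ that
\begin{equation}\label{eq:heavy}
P_t\leq\frac1{t!}\Big(\frac{Bs^2}{m}\Big)^t\leq\Big(\frac{\emm Bs^2}{tm}\Big)^t\leq\Big(\frac{\emm B\eta}{\xi}\Big)^t\leq\emm^{-t}\leq\emm^{-\xi s}.
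\end{equation}

\medskip
The lemma follows from \eqref{eq:light} and \eqref{eq:heavy} by a union bound over the polynomially many values of $z$, $s$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
On the event in Lemma~\ref{lem:gap}, at most $2/\eta$ components have total degree greater than $\eta m$, and every other component has $\ell(C)\leq(\log n)^2$. So Lemma~\ref{lem:tail} applies with $J=O(\log\log n)$ and $\zeta=\emm^{-\Omega((\log n)^2)}$.

Let $k_0=\lceil L_0\log_2n\rceil$. Use Lemma~\ref{lem:tail} for $k\leq k_0$ and Corollary~\ref{cor:moment} for $k>k_0$. This gives
\[
\E[R_G]=\sum_{k\geq0}q^kp_k\leq2(2q)^{AJ}+2\zeta(k_0+1)q^{k_0}+n^{L_0}2^{-k_0}=(\log n)^{O(1)}.
\]
By Markov's inequality, whp $R_G\leq R$ for some $R=(\log n)^{O(1)}$. Item~\ref{it:sample} of Lemma~\ref{lem:reweight} then needs $(\epsilon^{-1}\log n)^{O(1)}$ Ising samples, each with accuracy $(\epsilon^{-1}\log n)^{-O(1)}$. All $\lambda_v\leq\emm^{-\theta}<1$ and $n\leq m$, so Item~\ref{it:CZ} of Lemma~\ref{lem:known} produces these samples within the stated time.
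\end{proof}

\subsection{All temperatures for comparable degrees}

In the window left by Theorem~\ref{thm:main}, the interaction is weak if the minimum degree is large. A spectral condition can then replace the condition on the signs of the fields. We use two further known results.

\begin{lemma}[Koehler, Lee and Risteski \cite{KLR}]\label{lem:KLR}
Consider the weights $\exp(\tfrac12\sigma^{\mathsf T}M\sigma+h^{\mathsf T}\sigma)$ on $\sigma\in\{-1,1\}^n$, where $h\in\mathbb R^n$ is arbitrary. Suppose that $M$ is positive semidefinite, has bounded operator norm, and has at most one eigenvalue larger than $1/2$. Then there are an FPRAS and a polynomial-time sampler.
\end{lemma}

\begin{lemma}[Broder, Frieze, Suen and Upfal {\cite[Lemma 18]{BFSU}}; see also {\cite[Section 4.1.4]{DFS}}]\label{lem:BFSU}
There is an absolute constant $C_0$ such that the following holds for every fixed $\delta\geq3$. For degree sequences with all entries in $[\delta,2\delta]$, whp every adjacency eigenvalue of $G\sim\calG(n,\vec x)$ other than the largest has absolute value at most $C_0\sqrt\delta$.
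\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alltemp}]
Let $c=1/(24C_0)$, and write $\delta=\delta(\vec x)$ and $\Delta=\Delta(\vec x)$. We first bound $\beta_c$. Let $f(s)=\log(r^s-1)$. Then $f'(s)=\log r/(1-r^{-s})\leq\log r+1/s$, so for every $D\geq3$,
\[
\beta_c(q,D)=f(1)-f(1-2/D)\leq\frac2D(\log r+3)\leq\frac{12\log q}{D}.
\]
If $\delta\geq12\log q/\beta$, we can therefore apply Theorem~\ref{thm:main} with $D=\max\{3,\lceil12\log q/\beta\rceil\}$. So assume that $\delta<12\log q/\beta$. Then $\Delta$ is bounded by a constant depending on $q$ and $\beta$.

Split each vertex $i$ into $\lfloor x_i/\delta\rfloor$ pieces, dividing its half-edges so that every piece receives between $\delta$ and $2\delta$ of them. A uniformly random pairing of the half-edges gives a multigraph $H'$ on the pieces and a multigraph $H$ on $[n]$. Each of them, conditioned on being simple, is uniform among the graphs with its degree sequence. If $H$ is simple then so is $H'$, and $H$ is simple with probability $\Omega(1)$ because the degrees are bounded \cite{Janson}. Hence, conditioned on $H$ being simple, whp $H'$ satisfies the conclusion of Lemma~\ref{lem:BFSU}. In that case, the adjacency matrix $X'$ of $H'$ is the sum of a positive semidefinite matrix of rank one and a symmetric matrix of norm at most $C_0\sqrt\delta$.

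The adjacency matrix of $G=H$ is $X=U^{\mathsf T}X'U$, where $U$ is the $0/1$ matrix that assigns pieces to vertices. We have $\|U\|^2\leq\Delta/\delta$. So $X$ is the sum of a positive semidefinite matrix of rank at most one and a symmetric matrix of norm at most $\Lambda=C_0\Delta/\sqrt\delta$.

Encode $S$ by $\sigma\in\{-1,1\}^n$. Up to an explicit constant factor, the weights in Definition~\ref{def:ising} have the form in Lemma~\ref{lem:KLR} with $M=\tfrac12(\log\gamma)(X+\Lambda\,\mathrm{Id})$. This matrix is positive semidefinite and has bounded norm. Since $\log\gamma\leq\beta$, all but one of its eigenvalues are at most
\[
\beta\Lambda\leq\frac{12C_0\,\Delta\log q}{\delta^{3/2}}\leq12C_0c=\frac12.
\]
So Lemma~\ref{lem:KLR} gives a sampler for $\iota_G$ and an FPRAS for $I_G$. By Corollary~\ref{cor:moment}, whp $R_G\leq n^{L_0+1}$, and Lemma~\ref{lem:reweight} completes the proof.
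\end{proof}

\section{Details of the reweighting algorithms}
\label{sec:algdetails}

\begin{proof}[Proof of Lemma~\ref{lem:reweight}]
For $F\subseteq E_G$, let
\[
W(F)=\prod_C\frac{q}{1+r^{1-t(C)}},
\]
where the product is over the components of $F$. A tree contributes $1$, and a cyclic component contributes a factor in $[q/2,q)$. So $1\leq W(F)\leq q^{N(F)}$. Let $\overline W=\E_{\nu_G}[W]$, which is at least $1$. By \eqref{eq:RC} and Item~\ref{it:law} of Lemma~\ref{lem:rep},
\begin{equation}\label{eq:identity}
Z_G=a^mI_G\,\overline W\qquad\text{and}\qquad\pi_G(F)=\nu_G(F)\,W(F)/\overline W.
\end{equation}
It follows that
\begin{equation}\label{eq:second}
\E_{\nu_G}[W^2]=\overline W\,\E_{\pi_G}[W]\leq\overline W^{\,2}R_G.
\end{equation}
Item~\ref{it:transfer} follows from \eqref{eq:identity}, \eqref{eq:second} and the Cauchy--Schwarz inequality.

For the other two items, note that a sample from $\iota_G$ can be turned into a sample $F$ from $\nu_G$, together with the value $W(F)$, in time $O(n+m)$. We analyse the algorithms with exact samples. Replacing them by $k$ independent $\epsilon'$-samples changes the law of the output by at most $k\epsilon'$ in total variation distance.

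\medskip
\noindent\textbf{Sampling.} Let $T=3R/\epsilon$, which is greater than $1$. Go through the $k$ proposals in order, accepting $F$ with probability $\min\{W(F),T\}/T$. Return the first proposal that is accepted, or the empty set if there is none.

Each proposal is accepted with probability at least $1/T$. So all are rejected with probability at most $\emm^{-k/T}\leq\epsilon/3$. An accepted proposal has a law $\pi'$ that is proportional to $\nu_G(F)\min\{W(F),T\}$, with normalising constant at most $\overline W$. By \eqref{eq:identity}, we have $\pi'(F)\geq\pi_G(F)$ whenever $W(F)\leq T$. Hence the total variation distance between $\pi'$ and $\pi_G$ is at most
\[
\pi_G(W>T)\leq R_G/T\leq\epsilon/3.
\]
The inexact samples contribute a further $\epsilon/3$, which proves Item~\ref{it:sample}.

\medskip
\noindent\textbf{Counting.} Let $\widehat W$ be the average of $W$ over the $k$ proposals, and let $\widehat I$ be the given estimate of $I_G$. Return $a^m\widehat I\,\widehat W$. By \eqref{eq:second} and Chebyshev's inequality,
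\[
\Pr\big(|\widehat W-\overline W|>\epsilon\overline W/4\big)\leq\frac{16R}{k\epsilon^2}\leq\frac1{12}.
\]
Outside this event, $\widehat W$ is an $\tfrac\epsilon2$-approximation to $\overline W$. The inexact samples and the estimate $\widehat I$ each add at most $1/12$ to the probability of failure. Item~\ref{it:count} now follows from \eqref{eq:identity}.
\end{proof}

\section{Details of the Ising representation}
\label{sec:isingdetails}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
For $S\subseteq V_G$ we have
\[
e_G(S)=\tfrac12\big(\deg_G(S)-e_G(S,S^c)\big)\qquad\text{and}\qquad e_G(S^c)=m-\tfrac12\big(\deg_G(S)+e_G(S,S^c)\big).
\]
Therefore
\[
a^m\,\gamma^{-e_G(S,S^c)}\prod_{v\in S}\lambda_v=r^{|S|}\,b^{e_G(S)}\,a^{e_G(S^c)}.
\]
Let $F$ be a set of edges, none of which joins $S$ to $S^c$, and let $j$ be the number of them that lie inside $S$. The probability of generating the pair $(S,F)$ is
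\[
\frac{r^{|S|}\,b^{e_G(S)}\,a^{e_G(S^c)}}{a^mI_G}\cdot\frac{(b-1)^j}{b^{e_G(S)}}\cdot\frac{(a-1)^{|F|-j}}{a^{e_G(S^c)}}
=\frac{w^{|F|}\,r^{|S|-j}}{a^mI_G}
=\frac{w^{|F|}}{a^mI_G}\prod_{C\subseteq S}r^{1-t(C)},
\]
where the product is over the components of $F$ contained in $S$. For a given $F$, the possible sets $S$ are exactly the unions of components. Summing over them gives the formula for $\nu_G(F)$, and dividing by it gives the conditional law of $S$. This proves Item~\ref{it:law}.

For Item~\ref{it:sign}, we have $b=(a+q-2)/r$, so $a/b=ra/(a+q-2)$ is strictly increasing in $a=\emm^\beta$. It equals $r^{2/D}$ exactly when $a\,(r^{1-2/D}-1)=q-2$, that is, when $\beta=\beta_c(q,D)$. This gives the sign of $\theta$. The bounds on $\lambda_v$ follow from the identity
\[
\log\lambda_v=-\theta\deg_G(v)+\Big(1-\frac{\deg_G(v)}{D}\Big)\log r.\qedhere
\]
\end{proof}

\end{document}
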